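\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fu{{\mathfrak u}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cL{{\mathcal L}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A Casimir inequality for $U(p,q)$]{A Casimir inequality and two conjectures on the unitary dual of $U(p,q)$}
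\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Salamanca-Riba--Vogan conjecture and of Vogan's fundamental parallelepiped (FPP) conjecture for $U(p,q)$, both first established for these groups by Wong. The two statements follow from one estimate for the Casimir operator on the tensor product of a Hermitian module with an exterior power of $\bC^{p+q}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The unitary dual of a real reductive group $G$ is the set of its irreducible unitary $(\fg,K)$-modules. Two conjectures aim to reduce its description, through cohomological induction, to a bounded set of infinitesimal characters.

\smallskip
The first is due to Salamanca-Riba and Vogan \cite[Conjecture 5.7]{SRV98}. It concerns Hermitian modules whose lowest $K$-type is {\bf unitarily small}. If the real part of the infinitesimal character lies outside a central translate of the convex hull of $W\rho$, then the invariant form should be indefinite already on the unitarily small $K$-types (Conjecture \ref{conj-srv}).

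\smallskip
The second is Vogan's {\bf fundamental parallelepiped (FPP) conjecture} \cite{V23}. It concerns unitary modules with real infinitesimal character that are not cohomologically induced in the good range. Their dominant infinitesimal character should take values at most $1$ on the simple coroots (Conjecture \ref{conj-fpp}).

\smallskip
Our purpose is to give a simple proof of the following theorem of Wong \cite{W22}.

\begin{theorem}\label{thm-main}
For $G=U(p,q)$, both \cite[Conjecture 5.7]{SRV98} and the FPP conjecture are true.
\end{theorem}

Wong's proof encodes lowest $K$-types by diagrams of blocks and treats the possible configurations using bottom layer $K$-types, intertwining operators, Jantzen filtrations and the Dirac inequality. The FPP conjecture was later proved for complex groups by Dong and Wong \cite{DW24}, and for all real reductive groups by Davis and Mason-Brown \cite{DM24}. The latter proof rests on the Hodge-theoretic unitarity criterion of Davis and Vilonen, and it does not address signatures on unitarily small $K$-types. Miller \cite{M26} gives another approach for minimal principal series of split groups, through limits of intertwining operators.

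\smallskip
We use none of these tools, only the Langlands--Vogan classification and textbook facts on induction and tensor products. Let $X$ be unitary and $F=\bigwedge^k\bC^{p+q}$. On $X\otimes F^*$, the cross term of the Casimir operator is a self-adjoint operator coming from $\fk$ plus a skew-adjoint operator coming from $\fp$. The real parts of its eigenvalues are therefore bounded in terms of $K$-types alone (Proposition \ref{prop-casimir}). A gap larger than $1$ in the parameter of $X$ produces an eigenvector of known $K$-type (Proposition \ref{prop-translate}). Each conjecture follows by choosing a suitable gap.

\smallskip
Some of these ideas have precedents. Translating down by a fundamental weight across a gap, and separating the resulting terms by their Casimir eigenvalues, is also a key step in \cite[Section 3]{DM24}, where it is adapted from Beilinson and Bernstein. Proposition \ref{prop-casimir} is in the spirit of Parthasarathy's Dirac inequality \cite{P80}, with $F^*$ in place of the spin module. The inner product we put on $X\otimes F^*$ is the one used in Kuga's lemma \cite[Chapter II]{BW00}.

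\medskip
Section \ref{sec-prelim} fixes notation, lists the results we quote and states the two conjectures. Sections \ref{sec-casimir} and \ref{sec-translate} prove the two propositions. We deduce the Salamanca-Riba--Vogan conjecture in Section \ref{sec-srv} and the FPP conjecture in Section \ref{sec-fpp}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $G=U(p,q)$, $K=U(p)\times U(q)$, $n=p+q$ and $\fg=\mathfrak{gl}(n,\bC)=\fk+\fp$, with Cartan involution $\theta$. Weights are vectors in $\bC^n$, with the standard bilinear form $(\ ,\ )$. We put $\rho=(\frac{n-1}{2},\frac{n-3}{2},\dots,\frac{1-n}{2})$, and write $\rho_c$ for the half sum of the standard positive roots of $\fk$.

For $T\subset\{1,\dots,n\}$, let $\one_T$ be its indicator vector and let $v(T)=\sum_{i\in T}v_i$. We write $\one=(1,\dots,1)$. For $v\in\bR^n$, let
\[
v[j]=\max_{|T|=j}v(T)
\]
be the sum of the $j$ largest coordinates. Thus $\rho[j]=j(n-j)/2$ and $(v+w)[j]\le v[j]+w[j]$. We write $v\preceq w$ if $v[j]\le w[j]$ for all $j$, with equality for $j=n$. This holds exactly when $v$ lies in the convex hull of the permutations of $w$ \cite[Proposition 1.7]{SRV98}.

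\subsection{Unitarily small $K$-types}
We name a $K$-type by its highest weight $\mu$. The {\bf lowest $K$-types} of a module are those minimizing $\|\mu+2\rho_c\|$. Let $z(\mu)$ be the decreasing rearrangement of $\mu+2\rho_c$, and let $\pr$ be the nearest point projection of $\bR^n$ onto the cone of weakly decreasing vectors. Following \cite{SRV98}, up to a permutation of coordinates, set
\[
\lambda_a(\mu)=\pr(z(\mu)-\rho),\qquad \lambda_u(\mu)=\pr(z(\mu)-2\rho).
\]
The $K$-type $\mu$ is {\bf unitarily small} if $\lambda_u(\mu)$ is a multiple of $\one$.

\begin{lemma}\label{lem-small}
Let $\mu$ be a $K$-type and $m\in\bR$.
\begin{itemize}
\item[(a)] $z(\mu)\preceq\lambda_a(\mu)+\rho$.
\item[(b)] The conditions $\lambda_u(\mu)=m\one$, $\ z(\mu)\preceq m\one+2\rho$ and $\lambda_a(\mu)\preceq m\one+\rho$ are equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Proposition 1.1]{SRV98}, $\pr(v)-v$ is a nonnegative combination of positive roots, which gives (a). By \cite[Proposition 1.5]{SRV98}, $\lambda_u(\mu)=\pr(\lambda_a(\mu)-\rho)$. For weakly decreasing $v$ and $\gamma$, one has $\pr(v-\gamma)=0$ if and only if $v\preceq\gamma$ \cite[Proposition 1.7]{SRV98}. Since $\pr$ commutes with adding $m\one$, (b) follows.
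\end{proof}

\subsection{Langlands classification}\label{sec-langlands}
Let $0\le r\le\min(p,q)$. In a suitable basis of $\bC^n$, the block upper triangular elements of $G$ with block sizes $(1^r,n-2r,1^r)$ form a parabolic subgroup $P=MN$, where
\[
M=\{\mathrm{diag}(z_1,\dots,z_r,\,g,\,\bar z_r^{-1},\dots,\bar z_1^{-1})\}\cong(\bC^\times)^r\times U(p-r,q-r).
\]
The diagonal elements form a $\theta$-stable Cartan subgroup, with complexified Lie algebra $\fh$. On $\fh^*=\bC^n$, the involution $\theta$ exchanges the coordinates $i$ and $n+1-i$ for $i\le r$, and fixes the {\bf middle} coordinates $r+1,\dots,n-r$. We also write $\theta$ for this permutation of the indices.

A {\bf parameter} is a choice of $r$ together with a vector $\Lambda\in\bC^n$ such that $\Lambda_i+\Lambda_{\theta i}\in\bZ$ for $i\le r$, and whose middle coordinates are distinct elements of $\bZ+\frac{n-1}{2}$. The middle coordinates are the Harish-Chandra parameter of a discrete series representation $\pi$ of $U(p-r,q-r)$. Put
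\[
\chi_i(z)=(z/|z|)^{\Lambda_i+\Lambda_{\theta i}}\,|z|^{\Lambda_i-\Lambda_{\theta i}},\qquad
\xi(\Lambda)=\chi_1\boxtimes\dots\boxtimes\chi_r\boxtimes\pi,\qquad
I(\Lambda)=\Ind_P^G\xi(\Lambda).
\]
Induction is normalized and we take $K$-finite vectors, so $I(\Lambda)$ has finite length and infinitesimal character $\Lambda$. Write
\[
\re\Lambda=\lambda+\nu,\qquad \lambda=\tfrac12(\Lambda+\theta\Lambda)\in\bR^n,\qquad \nu=\tfrac12\re(\Lambda-\theta\Lambda).
\]
We call $\Lambda$ {\bf standard} if $\nu_1\ge\dots\ge\nu_r\ge0$, that is, if $\nu$ is weakly decreasing.

A real vector $y$ fixed by $\theta$ defines a $\theta$-stable parabolic subalgebra $\fq(y)=\fl(y)+\fu(y)$, where the roots of $\fh$ in $\fu(y)$ are the $\alpha$ with $(\alpha,y)>0$. For $\fq=\fl+\fu$, we write $\cL_\fq$ for cohomological induction in degree $\dim(\fu\cap\fk)$, as in \cite{KV95}.

\begin{theorem}[Langlands, Vogan; see {\cite[Sections 6.5--6.6]{V81}}, {\cite[Sections 2 and 4]{SRV98}}]\label{thm-lv}
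Every irreducible $(\fg,K)$-module is a quotient of $I(\Lambda)$ for some standard parameter $\Lambda$. For any standard $\Lambda$, the following hold.
\begin{itemize}
\item[(a)] Each lowest $K$-type $\mu$ of $I(\Lambda)$ has multiplicity one, and $\lambda_a(\mu)$ is a permutation of $\lambda$.
\item[(b)] Each irreducible quotient of $I(\Lambda)$ contains a lowest $K$-type of $I(\Lambda)$.
\item[(c)] $I(\Lambda)$ has the same composition factors as $\cL_{\fq(\lambda)}(Z)$, where $Z$ is a principal series of the Levi subgroup of $\fq(\lambda)$ with infinitesimal character $\Lambda-\rho(\fu(\lambda))$.
\end{itemize}
\end{theorem}

We also quote three classical facts.
\begin{itemize}
\item[(F1)] (Kostant; \cite[Theorem 7.133]{KV95}) Let $Z$ have finite length and infinitesimal character $\Lambda$, and let $E$ be finite-dimensional. Then every composition factor of $Z\otimes E$ has infinitesimal character $\Lambda+w$ for some weight $w$ of $E$.
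\item[(F2)] (Zuckerman \cite{Z77}) Let $\pi_c$ be the discrete series with Harish-Chandra parameter $c$. Let $E$ be irreducible and finite-dimensional, with highest weight $w$ for the Weyl chamber containing $c$. Then $\pi_{c+w}$ is a direct summand of $\pi_c\otimes E$.
\item[(F3)] (\cite[Theorem 6.2]{JL70}) Let $\chi,\chi'$ be characters of $\bC^\times$ with $|\chi(z)/\chi'(z)|=|z|^a$ and $|a|<2$. Then the principal series of $GL(2,\bC)$ induced from $\chi\boxtimes\chi'$ and from $\chi'\boxtimes\chi$ are irreducible and isomorphic.
\end{itemize}

\subsection{Salamanca-Riba and Vogan's conjecture}
A module is {\bf Hermitian} if it carries a nondegenerate invariant Hermitian form. For $U(p,q)$, the first conjecture reads as follows. The infinitesimal character need not be real.

\begin{conjecture}[{\cite[Conjecture 5.7]{SRV98}}]\label{conj-srv}
Let $X$ be an irreducible Hermitian $(\fg,K)$-module with infinitesimal character $\Lambda$ and a unitarily small lowest $K$-type $\delta$. Suppose that $\re\Lambda$ does not belong to $\lambda_u(\delta)+(\text{convex hull of }W\rho)$. Then the form takes opposite signs on two unitarily small $K$-types of $X$. In particular, $X$ is not unitary.
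\end{conjecture}

\subsection{Vogan's FPP conjecture}
Let $\fq=\fl+\fu$ be $\theta$-stable. An $(\fl,L\cap K)$-module with infinitesimal character $\Lambda-\rho(\fu)$ is in the {\bf good range} if $\re(\Lambda,\alpha)>0$ for all roots $\alpha$ in $\fu$. In this range cohomological induction vanishes in all other degrees, and $\cL_\fq$ is exact and preserves irreducibility \cite[Theorem 0.50]{KV95}.

\begin{conjecture}[\cite{V23}]\label{conj-fpp}
Let $X$ be an irreducible unitary $(\fg,K)$-module with real infinitesimal character $\Lambda$, chosen dominant. If $(\Lambda,\alpha^\vee)>1$ for some simple root $\alpha$, then $X$ is cohomologically induced in the good range from a proper $\theta$-stable parabolic subalgebra.
\end{conjecture}

We will recognize induced modules by the following well-known criterion.

\begin{lemma}\label{lem-good}
Let $X$ be an irreducible quotient of $I(\Lambda)$, with $\Lambda$ standard. Let $S$ be a nonempty proper subset of $\{1,\dots,n\}$ such that $\theta S=S$ and $\re\Lambda_i>\re\Lambda_j$ for all $i\in S$, $j\notin S$. Then $X$ is cohomologically induced in the good range from $\fq(\one_S)$.
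\end{lemma}
\begin{proof}
Write $\fq=\fq(\one_S)=\fl+\fu$. Averaging the hypothesis over $(i,j)$ and $(\theta i,\theta j)$ gives $\lambda_i>\lambda_j$ for $i\in S$, $j\notin S$. Hence $\fq(\lambda)\subset\fq$. Take $Z$ as in Theorem \ref{thm-lv}(c). The modules cohomologically induced from $Z$ to $L$, in any degree, have infinitesimal character $\Lambda-\rho(\fu)$, which is in the good range. Induction in stages \cite[Chapter XI]{KV95} therefore gives $\cL_{\fq(\lambda)}(Z)=\cL_\fq(Z_1)$ with $Z_1=\cL_{\fq(\lambda)\cap\fl}(Z)$. Since $\cL_\fq$ is exact and preserves irreducibility, $X=\cL_\fq(Z_0)$ for a composition factor $Z_0$ of $Z_1$.
\end{proof}

\section{A method for detecting non-unitarity}\label{sec-casimir}

In this section and the next, $S$ is a subset of $\{1,\dots,n\}$ with $k$ elements, $0<k<n$, and $F=\bigwedge^k\bC^n$. The weights of $F$ are the $\one_T$ with $|T|=k$, each of multiplicity one. We write $X(\mu)$ for the $\mu$-isotypic component of $X$.

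Let $E_{ij}$ be the matrix units in the standard basis of $\bC^n$. Put $\epsilon_i=1$ for $i\le p$ and $\epsilon_i=-1$ for $i>p$. The Casimir elements of $\fg$ and $\fk$ are
\[
C=\sum_{i,j}E_{ij}E_{ji},\qquad C_\fk=\sum_{\epsilon_i=\epsilon_j}E_{ij}E_{ji}.
\]
On a module with infinitesimal character $\Lambda$, $C$ acts by $(\Lambda,\Lambda)-(\rho,\rho)$. On the $K$-type $\mu$ and on its dual, $C_\fk$ acts by $c(\mu)=(\mu,\mu+2\rho_c)$.

\begin{proposition}\label{prop-casimir}
Let $X$ be an irreducible Hermitian module with infinitesimal character $\Lambda$. Suppose that $X\otimes F^*$ has a submodule $Y$ with infinitesimal character $\Lambda-\one_S$, and let $\tau$ be a $K$-type of $Y$. If the form of $X$ is definite on $\bigoplus_{\mu\subset\tau\otimes F}X(\mu)$, then
\begin{equation}\label{eq-main}
\re\Lambda(S)-k\ \le\ \lambda_a(\tau)[k].
\end{equation}
\end{proposition}

\begin{proof}
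We may assume that the form is positive on the given subspace. Give $F^*$ a $U(n)$-invariant inner product, and give $X\otimes F^*$ the product form. Consider the operator
\[
\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}=\Omega_\fk+\Omega_\fp
\]
on $X\otimes F^*$, where $\Omega_\fk$ collects the terms with $\epsilon_i=\epsilon_j$. The adjoint of $E_{ij}$ is $\epsilon_i\epsilon_jE_{ji}$ on $X$ and $E_{ji}$ on $F^*$. So $\Omega_\fk$ is self-adjoint and $\Omega_\fp$ is skew-adjoint, and
\begin{equation}\label{eq-re}
\re\langle\Omega v,v\rangle=\langle\Omega_\fk v,v\rangle\qquad\text{for all }v\in X\otimes F^*.
\end{equation}

We evaluate both sides for $0\ne v\in Y(\tau)$. On the tensor product, $C$ acts as $C\otimes1+1\otimes C+2\Omega$. On $F^*$ it acts by $k+2\rho[k]$. Hence $\Omega$ acts on $Y$ by the scalar
\begin{equation}\label{eq-scalar}
\tfrac12\big((\Lambda-\one_S,\Lambda-\one_S)-(\Lambda,\Lambda)-k-2\rho[k]\big)=-\Lambda(S)-\rho[k].
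\end{equation}

Next, decompose $F=\bigoplus F_\eta$ into $K$-types. The $\tau$-isotypic component of $X\otimes F^*$ is the orthogonal sum of the $\tau$-isotypic components of the spaces $X(\mu)\otimes F_\eta^*$. Such a summand is nonzero only if $\mu\subset\tau\otimes F_\eta$. In that case the form is positive on it, and $\mu=\tau+w$ for a weight $w$ of $F_\eta$. On this summand, $-\Omega_\fk$ acts by the scalar
\begin{align*}
\tfrac12\big(c(\tau+w)-c(\tau)+c(\eta)\big)&=(\tau+\rho_c,w)+(\rho_c,\eta)+k\\
&\le(\tau+2\rho_c,\eta)+k\\
&\le\lambda_a(\tau)[k]+\rho[k]+k.
\end{align*}
The equality uses $(w,w)=(\eta,\eta)=k$. The first inequality holds because $\tau+\rho_c$ is $K$-dominant and $\eta$ is the highest weight of $F_\eta$. The second follows from Lemma \ref{lem-small}(a), since $\eta$ is the indicator vector of a $k$-element set. Together with \eqref{eq-re} and \eqref{eq-scalar}, this gives
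\[
\big(\re\Lambda(S)+\rho[k]\big)\langle v,v\rangle=-\langle\Omega_\fk v,v\rangle\le\big(\lambda_a(\tau)[k]+\rho[k]+k\big)\langle v,v\rangle.
\]
Since $\langle v,v\rangle>0$, we obtain \eqref{eq-main}.
\end{proof}

\section{Translating representations of $U(p,q)$}\label{sec-translate}

To use Proposition \ref{prop-casimir}, we need a submodule $Y$ and a $K$-type in it. For a parameter $\Lambda$, consider the segment
\[
x^t=\lambda+t\nu\qquad(0\le t\le1)
\]
from $\lambda$ to $\re\Lambda$. A gap at any point of this segment other than $\lambda$ will do. The FPP conjecture needs only $t=1$.

\begin{proposition}\label{prop-translate}
Let $X$ be an irreducible quotient of $I(\Lambda)$, with $\Lambda$ standard. Suppose that for some $t\in(0,1]$,
\begin{equation}\label{eq-gap}
x^t_i-x^t_j>1\qquad\text{for all }i\in S,\ j\notin S.
\end{equation}
Then $X\otimes F^*$ has a submodule with infinitesimal character $\Lambda'=\Lambda-\one_S$ that contains a $K$-type $\tau$ for which $\lambda_a(\tau)$ is a permutation of
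\[
\lambda'=\tfrac12(\Lambda'+\theta\Lambda')=\lambda-\tfrac12(\one_S+\one_{\theta S}).
\]
\end{proposition}

\begin{proof}
The middle coordinates of $x^t$ are those of $\Lambda$. By \eqref{eq-gap}, subtracting $\one_S$ keeps them distinct and in the same order. So $\Lambda'$ is a parameter, with the same $r$. It suffices to prove two claims.

\medskip
\noindent{\bf Claim 1: Every nonzero quotient of $I(\Lambda')$ contains a $K$-type $\tau$ as in the statement.}
Let $\nu'=\frac12\re(\Lambda'-\theta\Lambda')$. For $i\le r$ we have $x^t_i-x^t_{\theta i}=2t\nu_i\ge0$. By \eqref{eq-gap}, if $S$ contains exactly one of $i$ and $\theta i$, then it contains $i$, and $\nu_i>\frac12$. In that case $\nu'_i=\nu_i-\frac12$, and otherwise $\nu'_i=\nu_i$. It follows that
\[
\nu'_i\ge0\quad(i\le r),\qquad\qquad \nu'_j-\nu'_i\le\tfrac12\quad(i<j\le r).
\]
The $i$-th character in $\xi(\Lambda')$ has absolute value $|z|^{2\nu'_i}$. By (F3) and induction in stages, we may swap two adjacent characters that are out of order without changing $I(\Lambda')$ up to isomorphism. After finitely many swaps the parameter is standard, and $\lambda'$ has only been permuted. The claim now follows from Theorem \ref{thm-lv}(a) and (b).

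\medskip
\noindent{\bf Claim 2: $X$ is a quotient of $I(\Lambda')\otimes F$.}
Since $\nu$ is weakly decreasing and constant on the middle coordinates, the weight spaces $\one_T$ of $F$ with $\nu(T)>\nu(S)$ span a $P$-submodule. Choose a composition series of the $P$-module $F$ passing through this submodule. Let $F_0$ be its smallest term containing the weight $\one_S$, and let $E$ be the top composition factor of $F_0$. Then $E$ is an irreducible $M$-module having the weight $\one_S$, and every weight $\one_T$ of $F/F_0$ satisfies
\begin{equation}\label{eq-T}
T\ne S,\qquad \nu(T)\le\nu(S).
\end{equation}
Since $I(\Lambda')\otimes F\cong\Ind_P^G(\xi(\Lambda')\otimes F)$, there is an exact sequence
\[
0\longrightarrow A\longrightarrow I(\Lambda')\otimes F\longrightarrow B\longrightarrow0,
\]
where $A=\Ind_P^G(\xi(\Lambda')\otimes F_0)$ and $B=\Ind_P^G(\xi(\Lambda')\otimes F/F_0)$.

The module $E$ is the product of a character of $(\bC^\times)^r$ and an exterior power of $\bC^{n-2r}$. By \eqref{eq-gap}, the middle part of $\one_S$ is the highest weight of this exterior power for the chamber containing the middle part of $\Lambda'$. So $\xi(\Lambda)$ is a direct summand of $\xi(\Lambda')\otimes E$, by (F2). Therefore $A$ maps onto $I(\Lambda)$, and hence onto $X$.

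By (F1), every composition factor of $B$ has infinitesimal character $\Lambda''=\Lambda'+\one_T$ with $T$ as in \eqref{eq-T}. Let $d=|S\setminus T|=|T\setminus S|\ge1$. By \eqref{eq-gap} and \eqref{eq-T},
\[
\re\Lambda(S)-\re\Lambda(T)=\big(x^t(S)-x^t(T)\big)+(1-t)\big(\nu(S)-\nu(T)\big)>d.
\]
Consequently
\[
\re\big((\Lambda'',\Lambda'')-(\Lambda,\Lambda)\big)=2d-2\big(\re\Lambda(S)-\re\Lambda(T)\big)<0.
\]
So the eigenvalue $\omega$ of $C$ on $X$ does not occur in $B$. The generalized $\omega$-eigenspaces of $C$ in $A$ and in $I(\Lambda')\otimes F$ therefore coincide. This common eigenspace maps onto $X$ and is a direct summand of $I(\Lambda')\otimes F$, which proves the claim.

\medskip
By adjunction, Claim 2 gives a nonzero map $I(\Lambda')\to X\otimes F^*$. By Claim 1, its image is the required submodule.
\end{proof}

\begin{example}
Let $G=U(1,1)$, $r=1$ and $\Lambda=(a,-a)$ with $a>\frac12$. Take $S=\{1\}$ and $t=1$. Then $\lambda'=(-\frac12,-\frac12)$, and \eqref{eq-main} would say $a-1\le-\frac12$. So the spherical module $X$ is not unitary, and we recover the endpoint of the complementary series.
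\end{example}

\section{Proof of Salamanca-Riba--Vogan's conjecture}\label{sec-srv}

Let $X$ and $\delta$ be as in Conjecture \ref{conj-srv}, with $\lambda_u(\delta)=m\one$. Write $X$ as a quotient of $I(\Lambda)$, with $\Lambda$ standard. By Theorem \ref{thm-lv}, $\delta$ is a lowest $K$-type of $I(\Lambda)$ and $\lambda_a(\delta)$ is a permutation of $\lambda$. So $\lambda\preceq m\one+\rho$ by Lemma \ref{lem-small}(b). Thus the segment $x^t$ starts in the convex hull of the permutations of $m\one+\rho$, and by hypothesis it ends outside. We take $S$ from a facet through which it leaves.

\medskip
\noindent{\bf Step 1: The choice of $S$.}
Put
\[
b(j)=jm+\rho[j],\qquad f_t(T)=x^t(T)-b(|T|).
\]
Each $f_t(T)$ is affine in $t$, and it vanishes identically for $T=\emptyset$ and $T=\{1,\dots,n\}$. We have $f_0(T)\le0$ for all $T$, and $f_1(T)>0$ for some $T$. Let $s\in[0,1)$ be the largest number such that $f_s(T)\le0$ for all $T$. Fix $t\in(s,1]$ so close to $s$ that $f_s(T)<0$ implies $f_t(T)<0$.

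Among the sets maximizing $f_t$, let $S$ be one of largest cardinality $k$. Then $f_t(S)>0$, so $0<k<n$ and
\begin{equation}\label{eq-facet}
f_s(S)=0,\qquad f_1(S)>0.
\end{equation}
For $i\in S$ and $j\notin S$, we have $f_t(S\setminus\{i\})\le f_t(S)$ and $f_t(S\cup\{j\})<f_t(S)$. These inequalities say that
\[
x^t_i\ge m+\rho_k,\qquad x^t_j<m+\rho_{k+1}=m+\rho_k-1.
\]
So \eqref{eq-gap} holds. Let $\tau$ and $\lambda'$ be given by Proposition \ref{prop-translate}.

\medskip
\noindent{\bf Step 2: A bound for $\lambda'$.}
Let $|T|=j$, $d=|T\setminus S|$ and $e=|S\setminus T|=k-j+d$. Since $f_s\le0$ on all sets,
\[
x^s(T)+x^s(S)=x^s(T\cap S)+x^s(T\cup S)\le b(j-d)+b(k+d)=b(j)+b(k)-de.
\]
By \eqref{eq-facet}, $x^s(S)=b(k)$. Also $de\ge\min(d,e)=\min(j,k)-|T\cap S|$. Hence
\[
(x^s-\one_S)(T)\le b(j)-\min(j,k).
\]
The average of $x^s-\one_S$ and its image under $\theta$ is $\lambda'$. Averaging the last inequality over $T$ and $\theta T$ gives
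\begin{equation}\label{eq-bound}
\lambda'[j]+\min(j,k)\le b(j)\qquad\text{for all }j,
\end{equation}
with equality for $j=n$.

\medskip
\noindent{\bf Step 3: Conclusion.}
A $K$-type $\mu\subset\tau\otimes F$ has the form $\tau+w$, with $w$ a weight of $F$. By Lemma \ref{lem-small}(a) and \eqref{eq-bound},
\[
z(\mu)[j]\le z(\tau)[j]+\min(j,k)\le\lambda'[j]+\rho[j]+\min(j,k)\le jm+2\rho[j],
\]
with equality throughout for $j=n$. By Lemma \ref{lem-small}(b), every such $\mu$ is unitarily small, with $\lambda_u(\mu)=m\one$.

Suppose that the form of $X$ were definite on the sum of these $X(\mu)$. Proposition \ref{prop-casimir} and \eqref{eq-bound} would then give
\[
\re\Lambda(S)\le\lambda'[k]+k\le b(k),
\]
contradicting $f_1(S)>0$. The form is nondegenerate on each isotypic component, so it is indefinite on this sum. Finally, $\delta$ has multiplicity one, so the form has a single sign on $X(\delta)$. The opposite sign must occur on some unitarily small $\mu\ne\delta$. This proves Conjecture \ref{conj-srv} for $U(p,q)$. \qed

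\begin{example}
The set $S$ need not index the largest coordinates of $\Lambda$. Let $G=U(3,3)$, $r=3$ and $\Lambda=(10,7,-2,-2,-3,-10)$. Then $m=0$ and
\[
x^t=(10t,\ 2+5t,\ -2,\ -2,\ 2-5t,\ -10t).
\]
The segment leaves the convex hull at $s=\frac1{20}$, and $S=\{1,2,5\}$. The set $\{1,2\}$ satisfies \eqref{eq-gap} with $t=1$, and so it detects non-unitarity too. But it gives $\lambda'[2]=3$, whereas \eqref{eq-bound} requires $\lambda'[2]\le2$. This is why we allowed $t<1$ in Proposition \ref{prop-translate}.
\end{example}

\section{Proof of Vogan's FPP conjecture}\label{sec-fpp}

Let $X$ be irreducible and unitary with real infinitesimal character. Write it as a quotient of $I(\Lambda)$, with $\Lambda$ standard. Suppose that the $k$-th and $(k+1)$-st largest coordinates of $\Lambda$ differ by more than $1$, and let $S$ index the $k$ largest. Then \eqref{eq-gap} holds with $t=1$. With $\Lambda'=\Lambda-\one_S$, Propositions \ref{prop-translate} and \ref{prop-casimir} give
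\[
\Lambda'(S)\le\lambda'[k]=\tfrac12\big(\Lambda'(T)+\Lambda'(\theta T)\big)
\]
for some set $T$ with $k$ elements.

We still have $\Lambda'_i>\Lambda'_j$ for $i\in S$ and $j\notin S$. So $S$ is the only $k$-element set on which the sum of the coordinates of $\Lambda'$ is maximal. This forces $T=\theta T=S$. By Lemma \ref{lem-good}, $X$ is cohomologically induced in the good range from the proper $\theta$-stable parabolic subalgebra $\fq(\one_S)$. This proves Conjecture \ref{conj-fpp} for $U(p,q)$, and completes the proof of Theorem \ref{thm-main}. \qed

\begin{remark}
Wong \cite[Theorem 6.1]{W22} also gives a refinement of Conjecture \ref{conj-srv}, in which the indefiniteness is located on the lowest $K$-types and their tensor products with $\fp$. That refinement is not part of either conjecture, and we do not reprove it: our argument locates the indefiniteness in $\tau\otimes\bigwedge^k\bC^n$ instead. The identity \eqref{eq-re} holds for any real reductive group and any finite-dimensional module with an admissible inner product, so it is natural to ask whether the method proves Conjecture \ref{conj-srv} in general.
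\end{remark}

\end{document}
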